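\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lm}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Defs}[Thm]{Definitions}
\newtheorem{Notation}[Thm]{Notation}

\def\A{{\rm A}}
\def\D{{\rm D}}
\def\E{{\rm E}}
\def\BMW{{\rm B}}
\def\Br{{\rm Br}}
\def\He{{\mathcal H}}
\def\op{{\rm op}}
\def\dist{{\rm dist}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\OO{{\mathcal O}}
\def\pp{{\mathfrak p}}
\def\mm{{\mathfrak m}}
\def\eps{\varepsilon}

\title[Semisimplicity of BMW algebras]{Semisimplicity of the
Birman--Murakami--Wenzl Algebras of Types $\D_n$ and $\E_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Birman--Murakami--Wenzl algebra (BMW algebra) of type $\D_n$ is known to
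be semisimple for generic parameters. We determine all of its semisimple
specializations, in every characteristic and with roots of unity allowed.
The criterion comes from a theorem valid for all simply laced spherical
types. It says that a BMW algebra is semisimple exactly when its Hecke
quotient is semisimple and $\delta\ne 1+[d-1]$ for each integer $d$ at which
the complex Brauer algebra of the same type is not semisimple.
\end{abstract}

\maketitle

{\sc keywords:} BMW algebra, Brauer algebra, Coxeter group, discriminant,
Hecke algebra, reflection arrangement, semisimple algebra

\section{Introduction}
\label{sec:introduction}
The algebras of Birman and Wenzl \cite{BW} and Murakami \cite{Mur} are
deformations of Brauer's centralizer algebras. Cohen, Gijsbers and Wales
\cite{CGW} attached such an algebra $\BMW(M)$ to every simply laced Coxeter
diagram $M$, the classical case being $M=\A_n$. Its coefficient ring is
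$$R=\Z[l^{\pm1},m,\delta^{\pm1}]/\big(m(1-\delta)-(l-l^{-1})\big).$$
The main theorem of \cite{CGWD} states that $\BMW(\D_n)$ is a free $R$-module
of rank $(2^n+1)n!!-(2^{n-1}+1)n!$, where $n!!=1\cdot3\cdots(2n-1)$, and that
it becomes semisimple over the field $\Q(l,\delta)$. Cohen and Wales
\cite{CW} proved the analogue for $\E_6$, $\E_7$ and $\E_8$.

These theorems leave open which values of the parameters give a semisimple
algebra. In type $\A$, Wenzl \cite{Wen} found a sufficient condition, and the
complete answer is due to Rui \cite{Rui} for Brauer algebras and to Rui and
Si \cite{RS} for BMW algebras; see also \cite{GW}. In type $\D_n$,
Levaillant \cite{Lev} found non-semisimple complex parameters by studying one
representation, and conjectured a list of all of them away from roots of
unity. Morita equivalences for generic $\delta$ are treated in \cite{Liu}.
Recently, Liu and Luan \cite{LL} settled the question for the Brauer algebras
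over $\C$, which in our setting is the case $m=0$, $l=1$ in characteristic
zero.

Here we answer it for all parameters and all characteristics. Adjoin to $R$
an element $q$ with $m=q^{-1}-q$, to obtain
$$S=\Z[q^{\pm1},l^{\pm1},\delta^{\pm1}]/
\big((q-q^{-1})(\delta-1)-(l-l^{-1})\big).$$
A \emph{specialization} is a ring homomorphism from $S$ to an algebraically
closed field $K$. Every homomorphism $R\to K$ extends to one. We write
$\BMW_K(M)=\BMW(M)\otimes_RK$. For $j\in\Z$, the Laurent polynomial
$(q^j-q^{-j})/(q-q^{-1})$ is denoted $[j]$.

\begin{Thm}\label{th:D}
For $n\ge4$, let $J_n$ be the set of integers $j$ satisfying at least one of
the following conditions.
\begin{enumerate}[(a)]
\item $|j|\le n-3$.
\item $j$ is odd and $3-2n\le j\le 2n-5$.
\item $j\equiv3\pmod 4$ and $7-4n\le j<0$.
\end{enumerate}
For each specialization, $\BMW_K(\D_n)$ is semisimple if and only if
$$2\,[n]\,\prod_{i=1}^{n-1}[2i]\,\prod_{j\in J_n}\big(\delta-1-[j]\big)\ne0
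\quad\mbox{in }K.$$
\end{Thm}

If $m\ne0$ in $K$, then $\delta-1-[j]$ vanishes precisely when $l=q^j$ or
$l=-q^{-j}$. The semisimplicity statement of \cite{CGWD} is the case where
$S\to K$ is injective. Theorem \ref{th:D} also shows that the list
conjectured in \cite{Lev} is incomplete, and supplies the correct one.

We derive Theorem \ref{th:D} from a result that is uniform in the type. Let
$\He_K(M)$ be the Hecke algebra of type $M$ over $K$, with quadratic
relations $(g_i-q)(g_i+q^{-1})=0$. Let $Z(M)$ be the set of nonzero complex
numbers $d$ for which the complex Brauer algebra of type $M$ with $\delta=d$
is not semisimple.

\begin{Thm}\label{th:ADE}
Let $M$ be a simply laced spherical Coxeter diagram. Then $Z(M)$ is a finite
set of integers. For each specialization, $\BMW_K(M)$ is semisimple if and
only if $\He_K(M)$ is semisimple and
$$\delta\ne1+[d-1]\quad\mbox{in $K$ for all }d\in Z(M).$$
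\end{Thm}

The condition on $\He_K(M)$ is classical and is recalled in Lemma
\ref{lm:hecke}. The sets $Z(\E_6)$, $Z(\E_7)$, $Z(\E_8)$ are listed in
\cite{LL}, where they are called $S_6$, $S_7$, $S_8$; they have $17$, $26$
and $40$ elements. With these lists, Theorem \ref{th:ADE} is an explicit
criterion in the exceptional types as well. None of our proofs depends on
\cite{LL}. The case $q=l=1$ carries the simply laced results of that paper
over to positive characteristic.

\begin{Cor}\label{cor:brauer}
Let $W$ be the Coxeter group of type $M$. The Brauer algebra of type $M$ over
an algebraically closed field $K$, with $\delta\ne0$, is semisimple if and
only if $|W|\ne0$ in $K$ and $\delta$ is not the image in $K$ of an element
of $Z(M)$.
\end{Cor}

\section{Overview}
\label{sec:overview}
Section \ref{sec:algebras} contains the definitions. From the freeness
theorems of \cite{MW,CGWD,CW} we deduce there that the non-semisimple
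specializations are the zeros of a single element of $S$. The problem is
then to find the irreducible components of a hypersurface.

In Sections \ref{sec:paths} and \ref{sec:reduction} we study the idempotents
$p_i=\delta^{-1}e_i$. We show that $p_i\BMW(M)p_i$ is a quotient of a BMW
algebra of smaller rank. We also show that $\BMW(M)$ has a finitely generated
form over a subring of $R$ in which $\delta^{-1}$ may be set equal to zero.
The smaller diagram is that of a reflection centralizer, in the description
of Brink \cite{Brink} and Allcock \cite[Theorem 13]{All}. The generators we
use for $p_i\BMW(M)p_i$ already occur in the rewriting arguments of
\cite{CGWD,CW}. Those arguments work up to powers of $\delta$, which we need
to control, so we replace them by a geometric one.

Section \ref{sec:sufficient} gives two sufficient conditions for
semisimplicity. The first is in the spirit of \cite{Wen} and uses the
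familiar device of separating blocks by a central element. The second says
that the algebra is semisimple near $m=0$, $\delta=\infty$.

In Section \ref{sec:proofADE} these two conditions force every component of
the hypersurface that is not explained by the Hecke algebra to be of the form
$l=\pm q^j$. Up to a change of signs, each such component passes through
exactly one complex Brauer algebra, and this proves Theorem \ref{th:ADE}.
Theorem \ref{th:D} follows in Section \ref{sec:proofD}, and Section
\ref{sec:discussion} has some closing remarks.

\section{BMW, Brauer and Hecke algebras}
\label{sec:algebras}
Throughout, $M$ is a simply laced spherical diagram, possibly disconnected or
empty, and $W$ is its Coxeter group, with simple reflections $r_i$. For nodes
$i$ and $j$, we write $i\sim j$ if they are adjacent and $i\perp j$ if they
are distinct and not adjacent. For standard facts on Coxeter groups we refer
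to \cite{Bou,GP}.

\begin{Def}\label{df:BMW}
The $R$-algebra $\BMW(M)$ has generators $g_i$, $e_i$, indexed by the nodes
of $M$, and the following relations.
\begin{align*}
&g_i^2=1-m(g_i-l^{-1}e_i),\quad g_ie_i=e_ig_i=l^{-1}e_i,\quad
e_i^2=\delta e_i&&\mbox{for all }i,\\
&g_ig_j=g_jg_i,\quad e_ig_j=g_je_i,\quad e_ie_j=e_je_i
&&\mbox{for }i\perp j,\\
&g_ig_jg_i=g_jg_ig_j,\quad g_jg_ie_j=e_ie_j=e_ig_jg_i,\quad e_ig_je_i=le_i
&&\mbox{for }i\sim j.
\end{align*}
\end{Def}

The further relations listed in \cite{CGWD,CW} are consequences of these, by
\cite[Remark 3.2]{CGWD}. For example, $e_ie_je_i=e_ig_jg_ie_i=e_i$ if
$i\sim j$. Reversal of words defines an anti-involution $x\mapsto x^\op$. The
algebra of a disconnected diagram is the tensor product of the algebras of
its components. For $w\in W$, we let $g_w$ be the product of the $g_i$ along
a reduced expression for $w$.

The quotient of $\BMW(M)$ by the ideal generated by all $e_i$ is the Hecke
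algebra $\He(M)$. The specializations with $q=l=1$ are the Brauer algebras of
\cite{CFW}. The one with $K=\C$ and $\delta=d$ is denoted $\Br_d(M)$.

\begin{Thm}[\cite{MW,CGWD,CW}]\label{th:free}
The algebra $\BMW(M)$ is a free $R$-module of finite rank.
\end{Thm}

\begin{Notation}
Let $R_0$ be the subring $\Z[l^{\pm1},m,\delta^{-1}]$ of $R$. It contains
$m\delta=m-l+l^{-1}$. Put $p_i=\delta^{-1}e_i$, and let $\BMW^0(M)$ be the
$R_0$-subalgebra of $\BMW(M)$ generated by all $g_i$ and $p_i$. For $i\sim j$
put
\begin{equation}\label{eq:t}
t_{ij}=\delta p_ip_j=p_ig_jg_i=g_jg_ip_j.
\end{equation}
Put $t_{ii}=p_i$. If $i,a,b,\ldots,c,j$ is the path in $M$ from $i$ to $j$,
put $t_{ij}=t_{ia}t_{ab}\cdots t_{cj}$.
\end{Notation}

\begin{Lm}\label{lm:identities}
For connected $M$, the following hold.
\begin{enumerate}[(i)]
\item $g_i^2=1-mg_i+m\delta l^{-1}p_i$, and $g_i^{-1}=g_i+m-m\delta p_i$ lies
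in $\BMW^0(M)$.
\item $t_{ij}\in p_i\BMW^0(M)p_j$, $t_{ij}^\op=t_{ji}$, and
$t_{ij}t_{jk}=t_{ik}$ for all $i,j,k$.
\item $g_kp_i=g_it_{ki}+m(t_{ki}-p_i)$ if $i\sim k$.
\end{enumerate}
\end{Lm}

\begin{proof}
Part (i) restates the relations for one node. For $i\sim j$ we have
$t_{ij}t_{ji}=\delta^{-1}e_ie_je_i=p_i$. Since $M$ is a tree, this and
(\ref{eq:t}) give (ii). For (iii), write $g_kp_i=g_i^{-1}t_{ki}$ and use (i)
together with $\delta p_it_{ki}=t_{ik}t_{ki}=p_i$.
\end{proof}

The next lemma collects known facts. The bad primes are $2$ for $\D_n$, the
primes $2,3$ for $\E_6$ and $\E_7$, and $2,3,5$ for $\E_8$. Type $\A_n$ has
none.

\begin{Lm}\label{lm:hecke}
Fix a specialization.
\begin{enumerate}[(i)]
\item If $\He_K(M)$ is semisimple, then so is $\He_K(M')$ for each induced
subdiagram $M'$ of $M$.
\item For connected $M$, the algebra $\He_K(M)$ is semisimple if and only if
the characteristic of $K$ is not a bad prime and $[a]\ne0$ for each degree
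$a$ of $W$.
\end{enumerate}
\end{Lm}

\begin{proof}
(i). The algebra $\He_K(M)$ is free over $\He_K(M')$ and contains it as a
bimodule direct summand. So every $\He_K(M')$-module is a direct summand of
its induced module. The latter is projective over $\He_K(M)$, and hence over
$\He_K(M')$.

(ii). Over $\C$ this is \cite{GU}. In general, semisimplicity means that no
Schur element vanishes \cite[Theorem 7.4.7]{GP}. By the known values of the
Schur elements \cite[Chapters 9--11]{GP}, each is a product of a power of
$q$, bad primes, and cyclotomic factors of the Poincar\'e polynomial at
$q^2$. Every bad prime occurs, and the Poincar\'e polynomial, which is
$\prod_a[a]$ up to a power of $q$, is itself a Schur element.
\end{proof}

\begin{Lm}\label{lm:S}
The ring $S$ is a normal noetherian domain. The residue field of a prime of
height one has transcendence degree $1$ over $\Q$ or transcendence degree $2$
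over a finite field.
\end{Lm}

\begin{proof}
The element $f=(q-q^{-1})(\delta-1)-(l-l^{-1})$ has degree one in $\delta$
and coprime coefficients. So it is prime in the regular factorial ring
$\Z[q^{\pm1},l^{\pm1},\delta^{\pm1}]$, and $S$ is a Cohen--Macaulay domain
all of whose maximal ideals have height $3$. The quotient by a prime of
height one is therefore a finitely generated domain of dimension $2$. This
gives the second assertion.

The ring $S$ is smooth over $\Z$, hence regular, at each prime that omits
$\partial f/\partial\delta=q-q^{-1}$ or $\partial f/\partial l=-1-l^{-2}$. A
prime containing both contains $l^2-1$ and $l^2+1$. It thus contains
$(2,q-1,l-1)$, which has height $2$ in $S$. By Serre's criterion, $S$ is
normal.
\end{proof}

The following standard argument uses the discriminant of the reduced trace.

\begin{Lm}\label{lm:disc}
Let $A$ be an $S$-algebra that is free of finite rank. Then there is
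$\Delta\in S$ such that, for each specialization $\theta:S\to K$, the algebra
$A\otimes_SK$ is semisimple if and only if $\theta(\Delta)\ne0$.
\end{Lm}

\begin{proof}
Let $L$ be an algebraic closure of the field of fractions of $S$, and let
$\tau$ be the sum of the irreducible characters of $A\otimes_SL$. The values
of $\tau$ on $A$ are Galois invariant and integral over $S$, so they lie in
$S$ by Lemma \ref{lm:S}. Put $\Delta=\det(\tau(b_ib_j))$ for a basis $(b_i)$
of $A$.

Both conditions in the statement depend only on $\ker\theta$. So we may take
for $K$ the residue field of a valuation ring $\OO$ of $L$ that contains $S$
and whose maximal ideal meets $S$ in $\ker\theta$. Each simple module of
$A\otimes_SL$ can be realized over $\OO$. Hence the reduction $\bar\tau$ of
$\tau$ is the character of a module of $A\otimes_SK$, and it vanishes on the
radical. If $\theta(\Delta)\ne0$, the radical is therefore zero.

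Conversely, suppose that $A\otimes_SK$ is semisimple. By Tits' Deformation
Theorem \cite[Theorem 7.4.6]{GP}, reduction is a bijection between the
irreducible characters over $L$ and those over $K$. So $\bar\tau$ is the sum
of the traces on the matrix algebra factors of $A\otimes_SK$, and the
bilinear form it defines is nondegenerate.
\end{proof}

\section{Paths on three nodes}
\label{sec:paths}
In this section and the next, $M$ is connected unless stated otherwise, and
$o$ is a fixed node.

\begin{Def}
The nodes of the diagram $M^\perp$ are the subdiagrams of $M$ of type $\A_3$.
Two of them are adjacent if their union has type $\A_4$. For $i\perp k$, we
let $\pi(i,k)$ be the node of $M^\perp$ formed by the last three nodes of the
path from $i$ to $k$.
\end{Def}

Inspection of the diagrams gives the following table, in which
$\D_2=\A_1\A_1$, $\D_3=\A_3$, and $\A_{-1}$ and $\A_0$ are empty.
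$$\begin{array}{|c|ccccc|}
\hline
M&\A_n&\D_n&\E_6&\E_7&\E_8\\
\hline
M^\perp&\A_{n-2}&\A_1\D_{n-2}&\A_5&\D_6&\E_7\\
\hline
\end{array}$$
In particular, $M^\perp$ is isomorphic to a proper induced subdiagram of $M$.

\begin{Prop}\label{prop:phi}
There is a unital $R$-algebra homomorphism
$\varphi:\BMW(M^\perp)\to p_o\BMW(M)p_o$ such that, for all $i\perp k$,
$$\varphi(g_{\pi(i,k)})=t_{oi}\,g_k\,t_{io},\qquad
\varphi(e_{\pi(i,k)})=t_{oi}\,e_k\,t_{io}.$$
\end{Prop}

\begin{proof}
By Lemma \ref{lm:identities}(ii), the map $\psi_i:x\mapsto t_{oi}xt_{io}$ is
a unital homomorphism from the centralizer of $p_i$ to $p_o\BMW(M)p_o$.

We first show that $\psi_i(g_k)$ and $\psi_i(e_k)$ depend only on $\pi(i,k)$.
If $i\sim j$, $i\perp k$ and $j\perp k$, then $g_k$ and $e_k$ commute with
$t_{ij}$, so $\psi_i$ and $\psi_j$ agree on them. We may thus move $i$
towards $k$ until the two have a common neighbor $j$. It remains to see that
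$i$ and $k$ can then be interchanged. We have
$$e_je_ig_ke_j=e_jg_ig_jg_ke_j=e_jg_ie_ke_j,$$
which gives $t_{ji}g_kt_{ij}=t_{jk}g_it_{kj}$. Also,
$t_{ji}e_kt_{ij}=\delta^{-1}e_je_ie_ke_j$ is symmetric in $i$ and $k$.
Applying $\psi_j$, we obtain $\psi_i(g_k)=\psi_k(g_i)$ and
$\psi_i(e_k)=\psi_k(e_i)$.

Each defining relation of $\BMW(M^\perp)$ involves at most two nodes. Let $i$
be an end node of $M$. Then every node of $M^\perp$ has the form $\pi(i,k)$,
with one exception if $M$ has a branch node: the $\A_3$ centered there that
avoids the arm containing $i$. The three end nodes have different exceptions.
So any two nodes of $M^\perp$ can be written as $\pi(i,k)$ and $\pi(i,k')$
with the same $i$. Both paths are directed away from $i$, so their union has
type $\A_4$ if and only if $k\sim k'$. The required relations are therefore
the images under $\psi_i$ of the relations for $k$ and $k'$ in $\BMW(M)$.
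\end{proof}

\begin{Notation}\label{not:C}
Put $C=\varphi(\BMW^0(M^\perp))$ and $C_{ij}=t_{io}Ct_{oj}$. These are
$R_0$-submodules of $\BMW^0(M)$, and
$$t_{ij}\in C_{ij},\qquad C_{ij}C_{jk}\subseteq C_{ik},\qquad
C_{ij}^\op=C_{ji}.$$
By Proposition \ref{prop:phi}, $C_{ii}$ contains $g_k^{\pm1}p_i$ and $p_kp_i$
whenever $k\perp i$.
\end{Notation}

\begin{Lm}\label{lm:ranktwo}
Let $Y$ be a set of at most two nodes, let $i,j\in Y$, and let $w$ belong to
$\langle r_k\mid k\in Y\rangle$. Then $p_jg_wp_i\in C_{ji}$.
\end{Lm}

\begin{proof}
Replacing $w$ by $r_jw$ or $wr_i$ multiplies the element by $l^{\pm1}$. So we
may assume that $w$ is shortest in $\langle r_j\rangle w\langle r_i\rangle$.

If $i=j$, the element is $p_i$, or $g_kp_i$ with $k\perp i$, or
$p_ig_kp_i=l\delta^{-1}p_i$ with $k\sim i$. If $i\sim j$, it is
$p_jp_i=\delta^{-1}t_{ji}$ or $p_jg_ig_jp_i=t_{ji}$. All of these lie in
$C_{ji}$.

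If $i\perp j$, the element is $p_jp_i=t_{ji}(t_{ij}p_i)$. Let $i,a,b$ be the
first three nodes on the path from $i$ to $j$. Then $t_{bj}$ is a product of
elements $g_k$ and $p_k$ with $k\perp i$. Moreover,
$t_{ia}t_{ab}p_i=\delta^2p_ip_ap_ip_b=p_ip_b$. Hence
$t_{ij}p_i=p_it_{bj}\in C_{ii}$.
\end{proof}

\section{Reduction along reflecting hyperplanes}
\label{sec:reduction}
We now extend Lemma \ref{lm:ranktwo} to all $w\in W$. We work in the real
reflection representation of $W$, and \emph{hyperplane} will mean reflecting
hyperplane.

\begin{Defs}\label{df:panel}
The \emph{panels} in a hyperplane $H$ are the connected components of the
complement in $H$ of all other hyperplanes. Let $F_i$ be the panel of the
fundamental chamber $F$ that is fixed by $r_i$. Each panel has the form
$wF_i$, where $i$ and the coset $w\langle r_i\rangle$ are uniquely
determined. For panels $P$ and $Q$, we let $\dist(P,Q)$ be the number of
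hyperplanes that strictly separate them.

Two distinct panels in the same hyperplane are \emph{neighbors} if they have
a common facet. This facet has codimension two in the whole space. The
chambers around it are the $wF$ with $w$ in a coset
$v\langle r_i,r_k\rangle$, and we take $v$ shortest in this coset. After
interchanging $i$ and $k$ if necessary, the two panels are
\begin{enumerate}[(N1)]
\item $vF_i$ and $vr_kF_i$ with $i\perp k$, or
\item $vF_i$ and $vr_kr_iF_k$ with $i\sim k$, or
\item $vr_kF_i$ and $vr_iF_k$ with $i\sim k$.
\end{enumerate}
Any two panels in the same hyperplane are joined by a chain of neighbors.

A pair of panels $(uF_j,wF_i)$ is called \emph{good} if
$p_jg_{u^{-1}w}p_i\in C_{ji}$. Other choices of $u$ and $w$ only change this
element by a power of $l$. Goodness is invariant under $W$, and the
anti-involution shows that it is symmetric in the two panels.
\end{Defs}

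\begin{Lm}\label{lm:slide}
Suppose that all pairs of panels at distance less than $N$ are good. Let $P$
be a panel, and let $Q$ and $Q'$ be neighbors, both at distance at most $N$
from $P$. Then $(P,Q)$ is good if and only if $(P,Q')$ is good.
\end{Lm}

\begin{proof}
We may assume $P=F_j$. In Cases (N1) and (N2) we have, respectively,
$$p_jg_{vr_k}p_i=(p_jg_vp_i)\,g_kp_i,\qquad
p_jg_{vr_kr_i}p_k=(p_jg_vp_i)\,t_{ik}.$$
These equations can be inverted by means of $g_k^{-1}p_i$ and $t_{ki}$, so
the assertion follows from Notation \ref{not:C}.

In Case (N3), Lemma \ref{lm:identities}(iii) gives
$$p_jg_{vr_k}p_i=(p_jg_{vr_i}p_k)\,t_{ki}+m(p_jg_vp_k)\,t_{ki}
-m\,p_jg_vp_i.$$
So it suffices to show that $vF_i$ and $vF_k$ are at distance less than $N$
from $P$. Let $a$ be the number of hyperplanes that strictly separate $P$
from the common facet of $Q$ and $Q'$. By the choice of $v$, the chambers $F$
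and $vF$ lie on the same side of each of the three hyperplanes through this
facet. Hence $\dist(P,vF_i)=\dist(P,vF_k)=a$.

Of these three hyperplanes, the one containing $vF_k$ strictly separates $F$
from $vr_kF_i$, and the one containing $vF_i$ strictly separates $F$ from
$vr_iF_k$. At most one of them contains $P$. Therefore $Q$ or $Q'$ is at
distance at least $a+1$ from $P$, and so $a<N$.
\end{proof}

\begin{Lm}\label{lm:project}
Let $P$ and $Q$ be panels and let $x$ be a point of the closure
$\overline P$. Let $x'$ be the orthogonal projection of $x$ onto the
hyperplane $H$ containing $Q$. Then there is a chain of neighbors from $Q$ to
a panel whose closure contains $x'$, along which the distance to $P$ never
increases.
\end{Lm}

\begin{proof}
Suppose $x'\notin\overline Q$. Then some facet of $Q$ spans a subspace of $H$
that strictly separates $Q$ from $x'$ inside $H$. Let $Q'$ be the neighbor of
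$Q$ across this facet, and let $r$ be the reflection in $H$.

The hyperplanes other than $H$ through the facet have roots $\gamma$ and
$r\gamma$, which may be equal. They are the only hyperplanes that separate
$Q$ from $Q'$. The two roots agree as linear functions on $H$. Choose the
sign of $\gamma$ so that they are negative on $Q$ and positive on $Q'$ and at
$x'$. Then
$$(\gamma,x)+(r\gamma,x)=2(\gamma,x')>0.$$
So one of the two roots is positive at $x$, and hence on $P$. Its hyperplane
strictly separates $P$ from $Q$ but not from $Q'$. As at most one other
hyperplane is crossed, $\dist(P,Q')\le\dist(P,Q)$.

Fewer hyperplanes strictly separate $x'$ from $Q'$ than from $Q$, so
repetition of this step gives the chain.
\end{proof}

\begin{Prop}\label{prop:good}
For all nodes $i$, $j$ and all $w\in W$, we have $p_jg_wp_i\in C_{ji}$.
\end{Prop}

\begin{proof}
We show that each pair of panels $(P,Q)$ is good, by induction on
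$N=\dist(P,Q)$. Let $H$ and $H'$ be the hyperplanes containing $P$ and $Q$.
Since $P$ is open in $H$, there is $x_0\in P$ whose orthogonal projection $y$
onto $H\cap H'$ lies only on hyperplanes containing $H\cap H'$. The
stabilizer of $y$ in $W$ is then a parabolic subgroup of rank at most two.
Let $x_1,x_2,\ldots$ be obtained from $x_0$ by projecting alternately onto
$H'$ and $H$. This sequence converges to $y$.

Put $P_{-1}=Q$ and $P_0=P$. For $s\ge0$, apply Lemma \ref{lm:project} to the
panels $P_s$, $P_{s-1}$ and the point $x_s\in\overline{P_s}$. It moves
$P_{s-1}$ to a panel $P_{s+1}$ whose closure contains $x_{s+1}$. All
distances that occur are at most $N$. So, by Lemma \ref{lm:slide}, the pair
$(P_s,P_{s+1})$ is good if and only if $(P,Q)$ is.

There are only finitely many panels. Hence, for large $s$, the closures of
both $P_s$ and $P_{s+1}$ contain $y$. After applying an element of $W$, we
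have $P_s=F_j$ and $P_{s+1}=wF_i$ for some $i$, $j$, $w$. Now $y$ and
$w^{-1}y$ both lie in $\overline F$, so they are equal. Thus $r_i$, $r_j$ and
$w$ belong to the stabilizer of $y$, which is a standard parabolic subgroup
of rank at most two. By Lemma \ref{lm:ranktwo}, the pair is good.
\end{proof}

\begin{Thm}\label{th:corner}
Let $M$ be a simply laced spherical diagram.
\begin{enumerate}[(i)]
\item If $M$ is connected, then $\varphi:\BMW(M^\perp)\to p_o\BMW(M)p_o$ is
surjective.
\item The algebra $\BMW^0(M)$ is a finitely generated $R_0$-module.
\end{enumerate}
\end{Thm}

\begin{proof}
Let $M$ be connected. By Lemma \ref{lm:identities}(i), the product $g_kg_w$
equals either $g_{r_kw}$ or $g_{r_kw}-mg_w+m\delta l^{-1}p_kg_{r_kw}$. So
$\BMW^0(M)$ is spanned over $R_0$ by the products
$g_{u_0}p_{i_1}g_{u_1}\cdots p_{i_s}g_{u_s}$ with $s\ge0$ and
$u_0,\ldots,u_s\in W$. Proposition \ref{prop:good} now gives
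$$p_o\BMW^0(M)p_o=C,\qquad
\BMW^0(M)=\sum_{w}R_0\,g_w+\sum_{u,w,i,j}g_u\,C_{ij}\,g_w.$$
As $\BMW^0(M)$ spans $\BMW(M)$ over $R$, the first equation proves (i).

We prove (ii) by induction on the number of nodes. If $M$ is connected, then
$C$ is finitely generated by the induction hypothesis for $M^\perp$, and the
second equation applies. Otherwise, $\BMW^0(M)$ is a quotient of the tensor
product over $R_0$ of the algebras $\BMW^0(M')$ for the components $M'$ of
$M$.
\end{proof}

\section{Two sufficient conditions for semisimplicity}
\label{sec:sufficient}
Each part of Theorem \ref{th:corner} leads to a class of semisimple
specializations.

\begin{Prop}\label{prop:independent}
Consider a specialization for which $\He_K(M)$ is semisimple and $l^a\ne q^b$
for all integers $a>0$ and $b$. Then $\BMW_K(M)$ is semisimple.
\end{Prop}

\begin{proof}
We use induction on the number of nodes and may assume that $M$ is connected.
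Put $A=\BMW_K(M)$ and $p=p_o$. By (\ref{eq:t}), all $p_i$ are conjugate, so
$A/ApA=\He_K(M)$. By Lemma \ref{lm:hecke}(i) and induction,
$\BMW_K(M^\perp)$ is semisimple. Hence so is $pAp$, by Theorem
\ref{th:corner}(i).

As $l^2\ne1$, we have $m\ne0$, and so the $g_i$ generate $A$. Let $w_0$ be
the longest element of $W$ and $N$ its length. The element $z=g_{w_0}^2$ is
central in the Artin group of type $M$, and hence in $A$. Let $V$ be a simple
$A$-module, on which $z$ acts by the scalar $\omega_V$. Each $g_i$ acts as
$l^{-1}$ on $p_iV$, and its eigenvalues on $(1-p_i)V$ are among $q$ and
$-q^{-1}$. Taking the determinant of $z$, we find
$$\omega_V^{\dim V}\in\pm\,q^{\Z}\,l^{-2N\dim pV}.$$
By the hypothesis on $l$, it follows that $\omega_U\ne\omega_V$ for simple
modules $U$, $V$ with $pU=0$ and $pV\ne0$.

The generalized eigenspaces of $z$ therefore give a decomposition
$A=A_1\times A_2$ such that $p$ annihilates every simple $A_1$-module and no
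simple $A_2$-module. The component of $p$ in $A_1$ is an idempotent in the
radical, so it is zero. Thus $A_1$ is a quotient of $\He_K(M)$. Moreover,
$A_2=A_2pA_2$, so $A_2$ is Morita equivalent to $pAp$. Both factors are
semisimple.
\end{proof}

\begin{Prop}\label{prop:infinity}
Let $\OO$ be a discrete valuation ring with maximal ideal $\mm$, residue
field $\C$, and field of fractions $L$. Let $S\to L$ be a homomorphism under
which $l$ becomes a unit of $\OO$, while $m$ and $\delta^{-1}$ become
elements of $\mm$. Then $\BMW_K(M)$ is semisimple, where $K$ is an algebraic
closure of $L$.
\end{Prop}

\begin{proof}
The image of $R_0$ lies in $\OO$. Let $\Lambda$ be the $\OO$-span of the
image of $\BMW^0(M)$ in $\BMW(M)\otimes_RL$. By Theorem \ref{th:corner}(ii),
it is an $\OO$-algebra that is free of finite rank, and
$\Lambda\otimes_\OO K=\BMW_K(M)$. In characteristic zero, semisimplicity is
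equivalent to nondegeneracy of the trace form of the regular representation.
So it suffices to prove that $A=\Lambda/\mm\Lambda$ is semisimple.

In $A$ we have $g_i^2=1+(l^{-2}-1)p_i$, and $p_ip_k=\delta^{-1}t_{ik}=0$ for
$i\sim k$. Hence the elements $p_i$ and $g_i^2$, for all $i$, commute with
each other. To the panel $wF_i$ we assign the idempotent $g_wp_ig_w^{-1}$ of
$A$. This is well defined, as $g_i$ commutes with $p_i$. Neighbors receive
the same idempotent. This is clear in Case (N1) and follows from
(\ref{eq:t}) in Case (N2). In Case (N3) it follows from
$$g_kp_ig_k^{-1}=g_i^{-1}p_kg_i=g_ip_kg_i^{-1},$$
where we used (\ref{eq:t}) and then the fact that $g_i^2$ commutes with
$p_k$. So there is a single idempotent $p_H$ for each hyperplane $H$.

Since all root subsystems of rank two have type $\A_1\A_1$ or $\A_2$, any two
hyperplanes $H$, $H'$ are walls of a common chamber. Thus $p_H$ and $p_{H'}$
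are simultaneously conjugate to some $p_i$ and $p_k$, and so they commute.
The subalgebra $T$ generated by all $p_H$ is therefore a product of copies of
$\C$. It contains each $g_k^2$. As $g_kg_w$ equals $g_{r_kw}$ or
$g_k^2g_{r_kw}$, we have $g_kp_Hg_k^{-1}=p_{r_kH}$.

Let $G$ be the group generated by the $g_k$ and the unit group $T^\times$.
Then $T^\times$ is normal in $G$, and $G/T^\times$ is a quotient of $W$, so
it is finite. Every $A$-module is completely reducible under $T^\times$, and
hence under $G$ by Maschke's averaging argument. As $G$ spans $A$, the
algebra $A$ is semisimple.
\end{proof}

\section{Proof of Theorem \ref{th:ADE} and Corollary \ref{cor:brauer}}
\label{sec:proofADE}
Let $\Delta$ and $\Delta_\He$ be the elements of $S$ that Lemma
\ref{lm:disc} provides for $\BMW(M)\otimes_RS$ and $\He(M)\otimes_RS$. The
lemma applies to the first algebra by Theorem \ref{th:free}. Proposition
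\ref{prop:independent}, applied to an injective specialization, shows that
$\Delta\ne0$.

\begin{Notation}
For a nonzero integer $d$, we define two ideals of $S$:
$$\pp_d^+=\big(l-q^{d-1},\ \delta-1-[d-1]\big),\qquad
\pp_d^-=\big(l+q^{1-d},\ \delta-1-[d-1]\big).$$
In both cases the quotient ring is $\Z[q^{\pm1}]$ with the nonzero element
$1+[d-1]$ inverted. So these are nonzero prime ideals.
\end{Notation}

\begin{Prop}\label{prop:components}
Let $\theta$ be a specialization with $\theta(\Delta)=0$ and
$\theta(\Delta_\He)\ne0$. Then, for some nonzero integer $d$ and some choice
of sign, $\Delta\in\pp_d^\pm\subseteq\ker\theta$.
\end{Prop}

\begin{proof}
Choose a prime $\pp\subseteq\ker\theta$ that is minimal over $\Delta$. It has
height one by Krull's Principal Ideal Theorem, and it does not contain
$\Delta_\He$. Let $\kappa$ be its residue field. Over an algebraic closure of
$\kappa$, the Hecke algebra is semisimple and the BMW algebra is not. We
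compute in $\kappa$.

Suppose $m=0$. Then $q^2=l^2=1$, so $\kappa$ is generated by $\delta$ over
its prime field. By Lemma \ref{lm:S}, $\kappa=\Q(\delta)$ with $\delta$
transcendental. This contradicts Proposition \ref{prop:infinity}, applied to
the local ring of $\C(\delta)$ at $\delta=\infty$.

So $m\ne0$, and $\kappa$ is generated by $q$ and $l$. By Proposition
\ref{prop:independent}, there are integers $a>0$ and $b$ with $l^a=q^b$.
Lemma \ref{lm:S} now shows that $\kappa$ has characteristic zero and that $q$
is transcendental. Hence $\kappa$ embeds in a rational function field
$\C(x)$ in such a way that
$$q=x^a,\qquad l=\zeta x^b,\qquad\mbox{where }\zeta^a=1.$$

Let $\xi\in\C$ satisfy $\xi^{2a}=1$. In the local ring of $\C(x)$ at
$x=\xi$, the element $l$ is a unit and $m$ lies in the maximal ideal. If
$l(\xi)^2\ne1$, then
$$\delta^{-1}=\frac{m}{m-l+l^{-1}}$$
also lies in the maximal ideal, contrary to Proposition \ref{prop:infinity}.
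Therefore $\zeta^2\xi^{2b}=1$ for every such $\xi$. Taking $\xi=1$ gives
$\zeta=\pm1$, and taking $\xi$ of order $2a$ then shows that $a$ divides $b$.

Consequently, $l=q^{d-1}$ or $l=-q^{1-d}$ for some integer $d$. In both cases
$\delta=1+[d-1]$, and $d\ne0$ because $\delta\ne0$. So $\pp$ contains
$\pp_d^+$ or $\pp_d^-$. As $\pp$ has height one, it is equal to that ideal.
\end{proof}

\begin{Lm}\label{lm:signs}
The set $Z(M)$ is a finite set of integers. For a nonzero integer $d$, the
conditions $d\in Z(M)$, $\Delta\in\pp_d^+$, and $\Delta\in\pp_d^-$ are
equivalent.
\end{Lm}

\begin{proof}
For nonzero $c\in\C$, let $\theta_c$ be the specialization
$(q,l,\delta)\mapsto(1,1,c)$. It yields the Brauer algebra $\Br_c(M)$ and the
Hecke algebra $\C W$. So $\theta_c(\Delta_\He)\ne0$, and $c\in Z(M)$ if and
only if $\theta_c(\Delta)=0$. The kernel of $\theta_c$ contains no $\pp_d^-$,
and it contains $\pp_d^+$ exactly when $c=d$. By Proposition
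\ref{prop:components}, it follows that $Z(M)$ is the set of nonzero integers
$d$ with $\Delta\in\pp_d^+$.

If $Z(M)$ were infinite, then $\theta_c(\Delta)$, which is a Laurent
polynomial in $c$, would vanish identically. This is impossible, as $Z(M)$
consists of integers.

Finally, let $\sigma$ be the automorphism
$(q,l,\delta)\mapsto(q^{-1},-l,\delta)$ of $S$. It sends $m$ to $-m$ and
interchanges $\pp_d^+$ and $\pp_d^-$. By Definition \ref{df:BMW}, the
substitution $g_i\mapsto-g_i$, $e_i\mapsto e_i$ is an isomorphism between the
algebras belonging to specializations $\theta$ and $\theta\sigma$. Hence
$\Delta\in\pp_d^+$ if and only if $\Delta\in\pp_d^-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ADE}]
The first assertion is part of Lemma \ref{lm:signs}. Let $\theta:S\to K$ be a
specialization. If $\BMW_K(M)$ is semisimple, then so is its quotient
$\He_K(M)$. We may therefore assume $\theta(\Delta_\He)\ne0$.

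If $\BMW_K(M)$ is not semisimple, then Proposition \ref{prop:components} and
Lemma \ref{lm:signs} give $d\in Z(M)$ with $\delta=1+[d-1]$ in $K$.

Conversely, suppose that this equation holds for some $d\in Z(M)$. The
defining relation of $S$ gives $l-l^{-1}=q^{d-1}-q^{1-d}$, that is,
$$(l-q^{d-1})(l+q^{1-d})=0\quad\mbox{in }K.$$
So $\ker\theta$ contains $\pp_d^+$ or $\pp_d^-$. By Lemma \ref{lm:signs}, it
contains $\Delta$, and $\BMW_K(M)$ is not semisimple.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:brauer}]
Take $q=l=1$. Then $1+[d-1]=d$, and $\He_K(M)=KW$ is semisimple exactly when
$|W|\ne0$ in $K$.
\end{proof}

\section{Proof of Theorem \ref{th:D}}
\label{sec:proofD}
It remains to identify $Z(\D_n)$. For $n\ge2$ put
$$X_n=\{d\in\Z\mid4-n\le d\le n-2\}\cup\{d\in2\Z\mid4-2n\le d\le0\}.$$
These sets increase with $n$. Rui's theorem \cite{Rui}, in the explicit form
of \cite{RS2}, states that $Z(\A_{n-1})=X_n\setminus\{0\}$.

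The next proposition is due to Liu and Luan \cite{LL}, who use colored
diagram algebras. We include a short different proof, so that Theorem
\ref{th:D} does not rest on that preprint. The eigenvalue computation follows
the method of Hanlon and Wales \cite{HW} in type $\A$; sums of reflections
are also used in \cite{LL} for the exceptional types.

\begin{Prop}\label{prop:ZD}
For $n\ge2$, we have $Z(\D_n)=(X_n\cup2X_n)\setminus\{0\}$.
\end{Prop}

\begin{proof}
For $\D_2=\A_1\A_1$ and $\D_3=\A_3$ this is Rui's theorem, because
$X_2=\{0\}$ and $X_4=X_3\cup2X_3$. Let $n\ge4$ and put $A=\Br_d(\D_n)$, where
$d\ne0$. We take the simple roots $\alpha_1=\eps_1+\eps_2$ and
$\alpha_i=\eps_i-\eps_{i-1}$ for $2\le i\le n$. The set $\Phi^+$ of positive
roots consists of the $\eps_b\pm\eps_a$ with $a<b$. As in \cite{CGWD}, the
roots $\beta=\eps_b\pm\eps_a$ and $\beta^*=\eps_b\mp\eps_a$ are called
orthogonal mates.

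We use the following facts from \cite{CFW}. The $g_i$ generate a copy of $W$
in $A$. There are elements $e_\beta=e_{-\beta}$, indexed by the roots, with
$e_{\alpha_i}=e_i$ and $we_\beta w^{-1}=e_{w\beta}$. They satisfy
$r_\beta e_\beta=e_\beta$ and $e_\beta^2=de_\beta$, they commute for
orthogonal roots, and
\begin{equation}\label{eq:ee}
e_\gamma e_\beta=r_\beta r_\gamma e_\beta=r_{r_\beta\gamma}\,e_\beta
\qquad\mbox{if }(\beta,\gamma)=\pm1.
\end{equation}
Put $I=\sum e_\beta A$, $I'=\sum e_\beta e_{\beta^*}A$ and
$I''=\sum e_\beta e_\gamma A$, the last sum being over orthogonal pairs of
positive roots that are not mates. These are two-sided ideals by the above
relations, and $A/I=\C W$. By the basis theorem of \cite{CFW}, the quotient
$I/(I'+I'')$ has dimension
$|\Phi^+|^2\,|W(\A_1\D_{n-2})|=|\Phi^+|\,|W|/2$. So the elements $we_\beta$,
with $\beta\in\Phi^+$ and $w\in W/\langle r_\beta\rangle$, which span it, are
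a basis. Thus, as a left module, it is a direct sum of copies of the image
$U$ of $Ae_\alpha$, where $\alpha=\alpha_n$.

\smallskip\noindent
{\em Step 1: the vectors of $U$ annihilated by $I$.}
By (\ref{eq:ee}), the space $e_\beta U$ is spanned by the $we_\alpha$ with
$w\alpha=\pm\beta$. So the sum of these spaces is direct. Hence the vectors
annihilated by $I$ form the kernel on $U$ of
$E=\sum_{\beta\in\Phi^+}e_\beta$. Let $c_n$ be the sum of all reflections of
$W(\D_n)$. By (\ref{eq:ee}), we have in $U$
$$Ee_\alpha=ye_\alpha,\qquad\mbox{where }\ y=d-1+c_n-c_{n-2}-r_{\alpha^*}.$$
As $E$ commutes with $W$, it acts on $U\cong\C W(1+r_\alpha)$ as right
multiplication by $y$. Its eigenvalues are therefore those of $y$ on the
$r_\alpha$-fixed vectors of the irreducible modules of $W$. We may equally
use the irreducible modules of the group $W_n$ of all signed permutations.

These are indexed by pairs of partitions $(\lambda,\mu)$ of total size $n$,
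and $c_n$ acts as twice the sum of the contents of all boxes. Restrict to
$W_{n-2}\times W_2$. The irreducible modules of $W_2$ with a nonzero
$r_\alpha$-fixed vector are $((2),\emptyset)$, $(\emptyset,(2))$ and
$((1),(1))$. On this vector, $r_{\alpha^*}$ acts as $1$, $1$ and $-1$,
respectively. By Pieri's rule, the eigenvalues of $E$ are
\begin{enumerate}[(a)]
\item $d-2+2s$, where $s$ is the content sum of two boxes in different
columns that can be removed together from a partition of size at most $n$;
\item $d+2s$, where $s$ is the content sum of a removable box of $\lambda$
and a removable box of $\mu$.
\end{enumerate}

In (a), two boxes in the first row give $s=1,3,\ldots,2n-3$. Two boxes at the
end of row $i\ge2$, of length $a\ge2$, give $s=2a-2i-1$ with $ia\le n$, so
$|s|\le n-3$. Boxes at the ends of different rows $i,i'$, of lengths
$a\ne a'$, give $s=a+a'-i-i'\le n-3$, and $s\ge3-n$ by transposition. Every
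$s$ with $|s|\le n-3$ arises from a partition $(a,1)$ with $2\le a<n$ or from
its transpose. So $1-s$ runs over $X_n$, and an eigenvalue in (a) vanishes if
and only if $d\in2X_n$.

In (b) we have $|s|\le n-2$. So such an eigenvalue can only vanish if $d$ is
even and $|d|\le2n-4$, in which case $d\in X_n\cup2X_n$.

\smallskip\noindent
{\em Step 2: $A$ is not semisimple for $d\in X_n\cup2X_n$.}
Identification of the nodes $1$ and $2$ defines a surjection
$A\to\Br_d(\A_{n-1})$. This deals with $d\in X_n$. If $d\in2X_n$, then $U$
has a nonzero submodule annihilated by $I$. Since $IU=U$, this submodule is
not a direct summand.

\smallskip\noindent
{\em Step 3: $A$ is semisimple for $d\notin X_n\cup2X_n$.}
By Rui's theorem and induction on $n$, the algebras $\Br_d(M)$ are semisimple
for $M=\A_{n-1}$, $\D_{n-1}$ and $\A_1\D_{n-2}$. So the subalgebras of $A$ on
the nodes $2,\ldots,n$ and on the nodes $1,\ldots,n-1$ are semisimple. Let
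$f'$ and $f''$ be the identity elements of their ideals generated by the
$e_i$. Both lie in $I$.

Of two mates, one has the form $\eps_b-\eps_a$. Of two orthogonal positive
roots that are not mates, one does not involve $\eps_n$. Hence
$(1-f')I'=0$ and $(1-f'')I''=0$, so $(1-f')(1-f'')$ annihilates $I'+I''$. Now
suppose that $x\in I$ satisfies $Ix=0$. By Step 1, $x$ lies in $I'+I''$, and
so $x=(1-f')(1-f'')x=0$.

Let $\mathcal J$ be the radical of $A$. It is contained in $I=Ap_oA$. By
Theorem \ref{th:corner}(i), the algebra $p_oAp_o$ is semisimple, so
$p_o\mathcal Jp_o=0$ and $I\mathcal JI=0$. The previous paragraph gives
$\mathcal JI=0$. Applying the anti-involution, we find $I\mathcal J=0$, and
the previous paragraph now gives $\mathcal J=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:D}]
The degrees of $W(\D_n)$ are $2,4,\ldots,2n-2$ and $n$. So, by Lemma
\ref{lm:hecke}(ii), the algebra $\He_K(\D_n)$ is semisimple if and only if
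$2[n]\prod_{i=1}^{n-1}[2i]\ne0$. The set $X_n\cup2X_n$ consists of the
integers from $4-n$ to $n-2$, the even integers from $4-2n$ to $2n-4$, and
the multiples of $4$ from $8-4n$ to $0$. Hence
$J_n=\{d-1\mid d\in X_n\cup2X_n\}$. The value $d=0$ contributes the factor
$\delta-1-[-1]=\delta$, which is a unit. The theorem now follows from Theorem
\ref{th:ADE} and Proposition \ref{prop:ZD}.
\end{proof}

\section{Discussion}
\label{sec:discussion}
Let $K=\C$ and suppose that $q$ is not a root of unity. In our notation, the
conjecture of \cite{Lev} says that $\BMW_K(\D_n)$ is semisimple unless
$l=q^j$ or $l=-q^{-j}$, where $j$ is one of $2k-5$, $7-2k$, $7-4k$ for some
$k$ with $4\le k\le n$. These exponents all belong to $J_n$, but they never
exhaust it. For $n=4$ they are $-9$, $-1$ and $3$, whereas
$$J_4=\{-9,-5,-3,-1,0,1,3\}.$$
The exponents $0$ and $1$ are missing for every $n$. That these two are
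needed can already be seen from the quotient $\BMW(\A_{n-1})$ and \cite{RS}.

Theorem \ref{th:ADE} also says something about the complex Brauer algebras.
The substitution $q\mapsto-q^{-1}$ fixes $R$, and so does not change the BMW
algebra. For odd $d$, it interchanges $\pp_d^+$ and $\pp_{2-d}^+$. By Lemma
\ref{lm:signs}, the odd elements of $Z(M)$ are therefore symmetric about $1$,
in every simply laced spherical type.

For a field that is not algebraically closed, our criteria decide whether the
algebra is semisimple over an algebraic closure. If the field is perfect,
this is the same as semisimplicity over the field itself. As in
\cite{CGWD,CW}, the parameter $\delta$ is invertible throughout. The value
$\delta=0$ is not a specialization of $R$, and we make no claim about it.

\end{document}
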